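\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\corr{\mathrm{corr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Range Sidelobe Floor of Doppler Resilient Waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the range sidelobes of a train of at most $N$ binary or quaternary phase coded pulses can be suppressed, under matched filtering, throughout a Doppler band $|t|\le\theta$. For $1/N\le\theta\le c/(\log N)^3$ the least peak sidelobe is $\exp(-(1+o(1))(\log N)^3/\log\log N)$. Any fixed Golay pair, sent in a suitable order, attains this level, whereas the Prouhet-Thue-Morse order does not get below $\exp(-O(\log^2N))$. For wider bands the least peak sidelobe lies between $\exp(-C/\theta)$ and $\exp(-c/(\theta\log(1/\theta)))$. Equivalently, we find how small a polynomial with coefficients $\pm1$ can be on an arc around $1$. The same laws hold for Alamouti matrices of Golay pairs in radar polarimetry. The main tool is a one-bit rounding theorem for finite sequences that leaves no boundary error.
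\end{abstract}

\section{Introduction}

A radar can see a weak target beside a strong one only if its waveform has small range sidelobes. Golay pairs \cite{Golay} remove these sidelobes entirely for a stationary target, but the cancellation fails when the target moves. Pezeshki, Calderbank, Moran, and Howard \cite{PCMH} showed that much of it can be restored by choosing the order in which the codes are sent. Ordering $N$ pulses by the Prouhet-Thue-Morse (PTM) sequence gives the sidelobes a null of order $\log_2N$ at zero Doppler.

This idea has been extended to other Doppler intervals \cite{Chi}, to larger code sets \cite{Nguyen}, and to MIMO radar \cite{Tang}, \cite{Antonik}. Dang \textit{et al.} \cite{Dang} obtained deeper nulls by weighting the pulses at the receiver, and numerical designs of this kind appear in \cite{Wu}, \cite{Wang}. Such weighting costs signal-to-noise ratio. With a matched filter, the sidelobes are governed by a polynomial whose coefficients are all $\pm1$, called a Littlewood polynomial.

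The order of vanishing of Littlewood polynomials at $1$ has been studied by Boyd \cite{Boyd}, Freiman and Litsyn \cite{FL}, and Buhler \textit{et al.} \cite{Buhler}. However, the goal in \cite{PCMH} is small sidelobes over a band, and a null is only a means to it. A null of order $m$ guarantees the bound $N(N|t|)^m/m!$ at Doppler shift $t$, which says nothing once $|t|$ exceeds $m/N$.

For a band $|t|\le\theta$, Borwein and Erd\'elyi \cite{BE} proved that a nonzero polynomial with coefficients in $\{0,\pm1\}$ cannot be uniformly smaller than $e^{-C/\theta}$, and that $e^{-c/\theta}$ is attainable. Their pigeonhole construction uses zero coefficients. Sigma-delta modulation achieves exponential accuracy with coefficients $\pm1$, as shown by G\"unt\"urk \cite{Gun1}, \cite{Gun2} and by Deift, G\"unt\"urk, and Krahmer \cite{DGK}. It does so for infinite sequences, and stopping the modulator leaves a boundary error (see \cite{Graf} for low orders). For finite $\pm1$ sequences, the best bound known to us is $\exp(-c\log^2(1/\theta))$, given by a PTM sequence of length about $1/\theta$.

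In this paper, we determine the best suppression over a band. Let $e^{-R(N,\theta)}$ be the least maximum modulus on the arc $|t|\le\theta$ of a Littlewood polynomial of length at most $N$. We prove that
\begin{align*}
R(N,\theta)&=(1+o(1))\frac{(\log N)^3}{\log\log N}&&\text{if }\ \frac1N\le\theta\le\frac{c_1}{(\log N)^3},\\
\frac{c_2}{\theta\log(1/\theta)}&\le R(N,\theta)\le\frac C\theta&&\text{if }\ \frac{c_1}{(\log N)^3}\le\theta\le c_3.
\end{align*}
Thus there is a floor, and a single train reaches it over a band that contains on the order of $N/(\log N)^3$ Doppler resolution cells. That width is optimal up to a factor $O(\log\log N)$. We then carry the result over to fully polarimetric radar. The results are asymptotic, and the proof shows that the trains exist without giving an efficient way to find them.

\section{Golay Complementary Sequences}

\textbf{Definition 1:} Unimodular sequences $x,y$ of length $L\ge2$ form a Golay pair if their aperiodic autocorrelations satisfy $\corr_l(x)+\corr_l(y)=0$ for every $l\ne0$.

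We identify a finitely supported sequence $x[n]$ with the Laurent polynomial $\sum x[n]z^n$ and write $\hat x(t)=x(e^{it})$. The norms $\|x\|_p$ are those of the coefficient sequence. Logarithms are natural.

\subsection{Range Sidelobes over a Doppler Band}

We use the model of \cite{PCMH}. Codes $x_0,\dots,x_{n-1}$ of length $L$ are sent in consecutive pulse intervals, and each return is correlated with its own code. For a Doppler shift of $t$ radians per interval, the composite ambiguity function is
\[
G(l,t)=\sum_{k=0}^{n-1}\corr_l(x_k)\,e^{ikt}.
\]
The \textit{peak sidelobe} of the train is the maximum of $|G(l,t)|$ over $l\neq0$ and $|t|\le\theta$.

\textbf{Definition 2:} A Littlewood polynomial of length $n$ is $P=\sum_{k=0}^{n-1}\pm z^k$. Taking the minimum over all lengths $1\le n\le N$, put
\[
\sigma(N,\theta)=\min_P\max_{|t|\le\theta}|\hat P(t)|,\qquad R(N,\theta)=\log\frac1{\sigma(N,\theta)},\qquad \Lambda(N)=\frac{(\log N)^3}{\log\log N}.
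\]

\textbf{Lemma 1.} Every train of at most $N$ codes with entries in $\{\pm1,\pm i\}$, complementary or not, has peak sidelobe at least $\sigma(N,\theta)/\sqrt2$. From any Golay pair of length $L$ one can form a train of at most $N$ codes with peak sidelobe at most $L\sigma(N,\theta)$.

\textit{Proof:} Each $\corr_{L-1}(x_k)$ lies in $\{\pm1,\pm i\}$. So the real parts of $(1+i)\corr_{L-1}(x_k)$ are the coefficients of a Littlewood polynomial $P$, and $|\hat P(t)|\le(|G(L-1,t)|+|G(L-1,-t)|)/\sqrt2$. Conversely, given $P$, send $x$ when $P[k]=1$ and $y$ when $P[k]=-1$, as in \cite{Dang}. Then $G(l,t)=\corr_l(x)\hat P(t)$ for $l\ne0$. $\square$

\textit{Remark 1:} Dividing by the main peak $G(0,0)=nL$ changes the exponent by at most $\log(NL)$, which for fixed $L$ is negligible against $\Lambda(N)$. The length must be left free, since $|P(1)|\ge1$ when $n$ is odd.

\subsection{Limits on Sidelobe Suppression}

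\textbf{Theorem 1.} There is an absolute constant $C$ such that $R(N,\theta)\le C/\theta$ for $0<\theta\le\pi$. Moreover, $R(N,\theta)\le(1+o(1))\Lambda(N)$ as $N\to\infty$, uniformly for $\theta\ge1/N$.

\textit{Proof:} The first bound is the theorem of \cite{BE} quoted above. For the second, let $P$ have length $n\le N$ and a zero of exact order $m$ at $1$.

We first bound $m$ by the argument of Boyd \cite{Boyd}. Let $p$ be the least prime not dividing $n$. By the prime number theorem, $p\le(1+o(1))\log N$. Let $\zeta=e^{2\pi i/p}$. If $P(\zeta)=0$, the coefficient sums over the $p$ residue classes are equal. The class sizes then have equal parity, which forces $p\mid n$. So $P(\zeta)\ne0$. Its norm is divisible by $p^m$ and has modulus at most $N^{p-1}$. Hence
\[
m\le(p-1)\frac{\log N}{\log p}\le(1+o(1))\frac{(\log N)^2}{\log\log N}.
\]
Now put $f(s)=\hat P(s/N)$. Then $|f^{(m)}(0)|\ge N^{-m}$, and every derivative of $f$ is bounded by $N$. The Taylor polynomial of $f$ of degree $d=\lceil\log^4N\rceil$ is within $N/(d+1)!$ of $f$ on $[-1,1]$. Applying Markov's inequality to it $m$ times gives, for large $N$,
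\[
\max_{[-1,1]}|f|\ge(Nd^2)^{-m}-\frac N{(d+1)!}\ge\tfrac12(Nd^2)^{-m}.\qquad\square
\]

\section{Doppler Resilient Golay Trains over a Band}

In this section we construct trains that meet these limits. Let $M$ be a large integer and put
\[
\eps=e^{-M},\qquad\theta=\theta_M=\frac{c_0}{M\log M},\qquad g(z)=\prod_{a=1}^M(1-z^a),
\]
\[
D=M^{13},\qquad H=D^{A+3},\qquad \ell=H^6.
\]
The absolute constants are chosen in order: an integer $A\ge6$ in Lemma 3, and then $c_0\in(0,1]$ in Lemma 4. After that, $M$ is assumed large enough. The symbol $\theta$ keeps the value $\theta_M$ until the statement of Theorem 3.

Divisibility and congruences modulo $g$ refer to Laurent polynomials. Note that $\deg g\le M^2$, that $\|g\|_1\le2^M$, and that $g$ divides $g(z^a)$ for every integer $a\neq0$. We write
\[
|x|_\theta^2=\int_{-\theta}^{\theta}|\hat x(t)|^2dt,\qquad\ip kx=\sum_nk[n]x[n],\qquad\one_B=\sum_{n\in B}z^n.
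\]
A root of unity $\zeta$ has argument $t_\zeta\in(-\pi,\pi]$. Let $\V$ be the space of real two-sided sequences $v$ with $\ip v{z^jg}=0$ for all $j$. The extreme coefficients of $g$ are $\pm1$. So any $\deg g$ consecutive values of $v$ may be prescribed and determine $v$, and the integer sequences in $\V$ form a full lattice $\V_\Z$.

The plan is as follows. The proof of Theorem 1 shows that $P$ cannot be small on the band unless its values at roots of unity of small order cooperate. We show that the residue of $P$ modulo $g$ records every obstruction of this kind (Lemma 3). A block of $M^{O(1)}$ signs can then imitate, on the band, any small real sequence with an admissible residue (Lemma 4). We join blocks (Theorem 2), and finally find an admissible real sequence that is itself tiny on the band.

\subsection{Filters}

\textbf{Lemma 2.} There are real polynomials $S$ and $Q$ that are divisible by $g$, have constant term $1$ and degree at most $2M^{11}$, are bounded by $2$ on the unit circle, and satisfy
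\[
\|S-1\|_2\le3M^{-3},\qquad\|Q-1\|_2^2\le\frac{1000c_0}{\log M},\qquad|\hat Q(t)|\le2\eps^4\quad(|t|\le2\theta).
\]

\textit{Proof:} For $0<\eta<1$ put $\lambda=1-\eta$, $n=\lceil M/\eta\rceil$, and
\[
\nu_\eta(z)=1-\frac1{1-\lambda^n}\sum_{j=1}^n\eta\lambda^{j-1}z^j.
\]
Then $\nu_\eta(0)=1$ and $\nu_\eta(1)=0$. On the unit circle, $\nu_\eta$ is within $2\lambda^n\le2\eps$ of $(1-z)/(1-\lambda z)$. Since $|1-\lambda z|^2=\eta^2+\lambda|1-z|^2$ there,
\[
|\hat\nu_\eta(t)|\le\min(1+\eta,|t|/\eta)+2\eps.
\]
Let $S=\prod_\zeta\nu_{M^{-8}}(z/\zeta)$, taken over the roots of $g$ with multiplicity, and let $Q=S\,\nu_{200\theta}^M$. Then $|\hat S|\le1+2M^{-6}$ and $|\hat Q|\le1+300M\theta$. The norm bounds follow from Parseval's identity, because $\|S-1\|_2^2=\|S\|_2^2-1$ and likewise for $Q$. For $|t|\le2\theta$ we have $|\hat\nu_{200\theta}(t)|\le e^{-4}$. $\square$

We also need two families of real even trigonometric polynomials, which we regard as Laurent polynomials when convenient. For an integer $T\ge1$ let
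\[
F_T(t)=\Big(\frac{\sin(Tt/2)}{T\sin(t/2)}\Big)^2,\qquad K_T=\sum_{j>M}\binom{2M+1}jF_T^j(1-F_T)^{2M+1-j}.
\]
Both take values in $[0,1]$, and their degrees are less than $T$ and $3MT$. The mean of $F_T$ is $1/T$, and for $|t|\le\pi$ we have $F_T\le(\pi/Tt)^2$ and $1-F_T\le T^2t^2/2$. The probability of a majority of heads in $2M+1$ tosses, each with heads probability $p$, is at most $\min(2p,(4p)^M)$. Therefore
\begin{equation}\label{eq:K}
K_T\le2F_T,\qquad K_T(t)\le\Big(\frac{2\pi}{Tt}\Big)^{2M},\qquad1-K_T(t)\le(2T^2t^2)^M\qquad(|t|\le\pi).
\end{equation}

\subsection{Integer Sequences That Are Nearly Band-Limited}

The next lemma is in the spirit of Pisot's theorem that an integer sequence very close to a recurrent sequence is itself recurrent \cite{Salem}. We use two published facts.
\begin{itemize}
\item (Blanksby and Montgomery \cite{BM}.) If a nonzero algebraic integer of degree $d$ is not a root of unity, its conjugates $\alpha_j$ satisfy $\prod_j\max(1,|\alpha_j|)>1+1/(52d\log6d)$.
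\item (Apostol \cite{Apostol}.) For $q'<q$, the resultant of the cyclotomic polynomials $\Phi_{q'}$ and $\Phi_q$ has modulus $p^{\varphi(q')}$ if $q/q'$ is a power of a prime $p$, and modulus $1$ otherwise.
\end{itemize}

\textbf{Lemma 3.} Let $k$ be an integer sequence on $H$ consecutive places. Suppose that
\begin{equation}\label{eq:hyp}
|\ip kx|\le\|x\|_2/H+\eps^{-2}|x|_\theta
\end{equation}
for every real multiple $x$ of $g$ supported on these places. Then $k$ is the restriction of an element of $\V_\Z$.

\textit{Proof:} We may take the places to be $[0,H)$. Inequality \eqref{eq:hyp} extends to complex multiples of $g$: rotate $x$ so that $\ip kx$ is real and take real parts of the coefficients, which increases neither norm.

\textit{Step 1: $k$ satisfies a recurrence.} Let $n=2M^{12}$. Consider the lattice with basis $z^jg$, $0\le j<n$, under the Euclidean norm $(\|x\|_2^2+\eps^{-6}|x|_\theta^2)^{1/2}$. Put $d=\deg(Q/g)\le n/M$. Replacing $z^jg$ by $z^jQ$ for $j<n-d$ is a real triangular change of basis with unit diagonal. Each $z^jQ$ has norm at most $3$, and each $z^jg$ has norm at most $e^{4M}$. By Hadamard's inequality the covolume is at most $3^ne^{4Md}\le(3e^4)^n$.

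Minkowski's theorem gives a nonzero lattice vector $\Gamma$ of norm at most $3e^4\sqrt n$. We have $\deg\Gamma<D$, and we may assume $\Gamma(0)\ne0$. By \eqref{eq:hyp}, the integers $\ip k{z^j\Gamma}$ have modulus at most $3e^4\sqrt n(1/H+\eps)<1$, so they vanish. Extend $k$ to all of $\Z$ by this recurrence. Let $\mu\in\mathbb Q[z]$ be its monic minimal polynomial, so that $\deg\mu<D$ and $\mu(0)\neq0$. We must show that $\mu\mid g$.

\textit{Step 2: the roots of $\mu$ are roots of unity.} By \eqref{eq:hyp}, $|\ip k{z^jg}|\le e^{3M}$ whenever $z^jg$ is supported in $[0,H)$. Put $s=D^3$ and $D_1=10MD$. As $a(z)$ runs over the $2^{D_1}$ polynomials of degree less than $D_1$ with coefficients $0$ and $1$, the integer vector
\[
\big(\ip k{z^jg(z)a(z^s)}\big)_{0\le j<D}
\]
takes at most $(2D_1e^{3M}+1)^D<2^{D_1}$ values. Hence it vanishes for some nonzero $a$ with coefficients in $\{0,\pm1\}$. By the recurrence, these pairings vanish for all $j$, so $\mu$ divides $g(z)a(z^s)$.

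It follows that $\mu\in\Z[z]$ and that every root $\alpha$ of $\mu$ has $|\alpha|^s<2$. As $2^{D/s}\le1+D^{-2}$, the bound of \cite{BM} shows that $\alpha$ is a root of unity. Thus $\mu=\prod_q\Phi_q^{m_q}$, where $q\le2D^2$ because $\varphi(q)\ge\sqrt{q/2}$.

\textit{Step 3: the multiplicities are small.} The multiplicity of $\Phi_q$ in $g$ is $\lfloor M/q\rfloor$. Suppose that $\mu\nmid g$. Choose $q$ to maximize $qm_q$ and put $m=m_q$, so that $qm>M$. For each primitive $q$th root of unity $\zeta$ let
\[
\gamma_\zeta=\ip k{\mu/(z-\zeta)},\qquad\mu_\zeta=\mu^{(m)}(\zeta)/m!.
\]
For every Laurent polynomial $Y$ we have $\ip k{Y\mu/(z-\zeta)}=Y(\zeta)\gamma_\zeta$. So $\gamma_\zeta\ne0$ by the minimality of $\mu$. The $\gamma_\zeta$ are conjugate algebraic integers, and therefore $\prod_\zeta|\gamma_\zeta|\ge1$.

To bound $\gamma_\zeta$ from above, put $T=D^A$ and define a Laurent polynomial $\Psi$ by
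\[
\hat\Psi(t)=F_T(t-t_\zeta)^M\prod_{\zeta'}\big(1-F_T(t-t_{\zeta'})\big)^D.
\]
Here $\zeta'$ runs over the distinct roots of $\mu g$ other than $\zeta$. There are at most $2D$ of them, each at angular distance at least $D^{-4}$ from $\zeta$, so $\Psi(\zeta)\ge1/2$. Let $x$ be a shift of $(z^T-\zeta^T)^{m-1}\Psi$ supported in $[0,H)$; its length is at most $7D^2T<H$. It is divisible by $\mu/(z-\zeta)$. It is also divisible by $g$, since $m-1\ge\lfloor M/q\rfloor$. Comparing leading Taylor coefficients at $\zeta$ gives
\[
|\gamma_\zeta|\le2|\mu_\zeta|\,T^{1-m}\,|\ip kx|.
\]
We have $\|x\|_2\le2^{m-1}$ and $|x|_\theta\le2^{m-1}\max_{|t|\le\theta}\hat\Psi(t)$. If $|t_\zeta|>2\theta$, this maximum is at most $(\pi/T\theta)^{2M}\le\eps^3$, and \eqref{eq:hyp} gives
\begin{equation}\label{eq:gamma}
|\gamma_\zeta|\le(2/T)^m|\mu_\zeta|.
\end{equation}
If $|t_\zeta|\le2\theta$, then \eqref{eq:gamma} holds with an extra factor $\eps^{-3}$. For $q=1$ this factor is at most $e^{3m}$. For $q>1$ it occurs at most $\theta q$ times, contributing at most $e^q$ in all, and $q=O(\varphi(q)\log D)$.

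Finally, $\mu_\zeta=\Phi_q'(\zeta)^m\prod_{q'\ne q}\Phi_{q'}(\zeta)^{m_{q'}}$, and $\Phi_q'(\zeta)$ divides $q$. Summing over prime powers $p^a$, the resultant formula gives
\[
\log\prod_\zeta|\mu_\zeta|\le m\varphi(q)\log q+\sum_{p^a\le2D^2}m_{qp^a}\varphi(q)\log p+\sum_{p^a\mid q}m_{q/p^a}\,\varphi(q/p^a)\log p.
\]
By the choice of $q$ we have $m_{qp^a}\le m/p^a$ and $m_{q/p^a}\varphi(q/p^a)\le2m\varphi(q)$. So the right side is $O(m\varphi(q)\log D)$, by Mertens' estimate. Altogether
\[
1\le\prod_\zeta|\gamma_\zeta|\le(D^{C_1}/T)^{m\varphi(q)},
\]
where the absolute constant $C_1$ does not depend on $A$ or $c_0$. Choosing $A>C_1$ gives a contradiction. $\square$

\subsection{The Requirement that One Block Match a Target}

\textbf{Definition 3:} A \textit{block} is a set $B$ of at most $6\ell$ integers with the following properties. It contains $\ell$ consecutive integers, called its core. Its even elements form a progression of difference $2$, and so do its odd elements.

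\textbf{Lemma 4.} Let $\tau$ be a real sequence supported in a block $B$, with $\|\tau\|_2\le1$. Suppose that $\tau\equiv\Omega\pmod g$ for an integer Laurent polynomial $\Omega$ with $\Omega\equiv\one_B\pmod2$. Then there is $P=\sum_{n\in B}\pm z^n$ with $|P-\tau|_\theta\le\eps\sqrt{|B|}$.

The proof counts solutions by Fourier inversion, as in \cite{FL} and \cite{KLP}. The dimension is too large for a Gaussian approximation of the main term, so we compare all other terms with it directly.

\textit{Proof: Step 1: a Fourier integral.} Let $w\in\R^B$ be the centered Gaussian vector with $\E\ip wx^2=|x|_\theta^2/\eps^2$. It is nondegenerate. Its density is proportional to $e^{-\|w\|_*^2/2}$, where the Euclidean norm $\|\cdot\|_*$ satisfies
\begin{equation}\label{eq:dual}
|\ip wx|\le\|w\|_*|x|_\theta/\eps\qquad(x\in\R^B).
\end{equation}
Independently, let $v$ be uniform on the torus $\V/\V_\Z$ and let $P$ have uniform random signs on $B$. Put $u=w+v$ on $B$, and
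\[
Z=\E\,e^{i\pi\ip u{P-\tau}}=\E\Big[e^{-i\pi\ip u\tau}\prod_{n\in B}\cos\pi u[n]\Big].
\]
We have $\ip v\tau=\ip v\Omega$, and $P-\Omega$ has even coefficients. So $v\mapsto e^{i\pi\ip v{P-\tau}}$ is a character of the torus, with mean $0$ or $1$. Hence $Z$ is well defined, and
\[
0\le Z\le\max_P\exp\big(-\pi^2|P-\tau|_\theta^2/2\eps^2\big).
\]
It suffices to prove $Z\ge2^{-|B|}/5$. The same computation, with an independent copy $P'$ of $P$ in place of $\tau$, gives
\begin{equation}\label{eq:total}
\E\prod_{n\in B}|\cos\pi u[n]|\ge\E\prod_{n\in B}\cos^2\pi u[n]\ge\Pr(P=P')=2^{-|B|}.
\end{equation}

Let $f(s)=\cos\pi s$ for $|s|\le1/2$ and $f(s)=0$ otherwise. For $k\in\Z^B$, define on $\R^B\times\V$ the function
\[
\chi_k(w,v)=e^{-\|w\|_*^2/2}\prod_{n\in B}f(u[n]-k[n]).
\]
Let $J(k)$ be its maximum and $I(k)$ its integral. We normalize Lebesgue measure so that $e^{-\|w\|_*^2/2}$ has integral $1$ and $\V_\Z$ has covolume $1$. Both $I(k)$ and $J(k)$ depend only on the class of $k$ in $\Z^B/\V_\Z$.

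Write $\sum'$ for a sum over the nonzero classes, and $\E_0$ for expectation under the even density $\chi_0/I(0)$. Splitting the integrals according to the integer vector nearest to $u$, and using \eqref{eq:total}, we get
\begin{equation}\label{eq:split}
Z\ge I(0)\,\E_0\cos\pi\ip u\tau-{\sum}'I(k),\qquad I(0)+{\sum}'I(k)\ge2^{-|B|}.
\end{equation}

\textit{Step 2: comparison with the main term.} The identity $\cos(a+b)\cos(a-b)=\cos^2a-\sin^2b$ gives $f(a+b)f(a-b)\le f(a)^2f(b)^2$. With the parallelogram law, this shows that for $X,X'\in\R^B\times\V$,
\begin{equation}\label{eq:mid}
\chi_k(X)\,\chi_{-k}(X')\le\chi_0\Big(\frac{X+X'}2\Big)^2\chi_k\Big(\frac{X-X'}2\Big)^2.
\end{equation}
The Pr\'ekopa-Leindler inequality \cite{Prekopa} states that nonnegative measurable functions with $f_1(X)f_2(X')\le f_3(\frac{X+X'}2)^2$ satisfy $\int f_1\int f_2\le(\int f_3)^2$. Since $I(-k)=I(k)$, it yields
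\[
I(k)\le I(0)J(k).
\]
Next apply it to $\chi_0e^{s\ip u\tau}$ and $\chi_0e^{-s\ip u\tau}$. By \eqref{eq:mid} and the bound $f(a)\le e^{-\pi^2a^2/2}$, we obtain $\E_0e^{s\ip u\tau}\le\exp(s^2\|\tau\|_2^2/2\pi^2)$. Thus $\E_0\ip u\tau^2\le1/\pi^2$, and so $\E_0\cos\pi\ip u\tau\ge1/2$.

If we show that
\begin{equation}\label{eq:goal}
{\sum}'J(k)\le\tfrac14,
\end{equation}
then \eqref{eq:split} gives $I(0)\ge\frac45\,2^{-|B|}$ and $Z\ge I(0)/4$, which proves the lemma.

\textit{Step 3: a random decoder.} We prove \eqref{eq:goal} by describing a random integer vector that equals each $k$ with probability much larger than $J(k)$. For each nonzero class with $J(k)>0$, fix a representative $k$ and a maximizer $(w,v)$ of $\chi_k$. Put
\[
\beta=u-k,\qquad E=\|\beta\|_2^2+\|w\|_*^2,\qquad b=\#\{n:|\beta[n]|\ge0.47\}.
\]
Then $\|\beta\|_\infty<1/2$ and $b\log2\le3.2\|\beta\|_2^2$, so
\begin{equation}\label{eq:J}
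J(k)\le\exp\big(-\tfrac{\pi^2}2\|\beta\|_2^2-\tfrac12\|w\|_*^2\big)\le2^{-b}e^{-E/2}.
\end{equation}
Subtracting the same element of $\V_\Z$ from $k$ and $v$ changes none of these quantities. Divide the core into $H^5$ windows of length $H$, and normalize $k$ as follows.

\textit{Case 1: $E\le H^3$.} On some window, $\beta$ has norm at most $1/H$. Also $\|w\|_*\le1/\eps$. Since $k=w+v-\beta$, inequality \eqref{eq:dual} gives \eqref{eq:hyp} on this window. By Lemma 3 we may assume that $k$ vanishes there.

\textit{Case 2: $E>H^3$.} We may assume that $k$ vanishes at the first $\deg g$ places of the first window. On this window $k$ is then determined by fewer than $H$ integers $\ip k{z^jg}=\ip{w-\beta}{z^jg}$. Each has modulus at most $e^{2M}\sqrt E$.

The decoder begins by choosing one of the two cases with equal probability. In Case 1 it picks a window uniformly and fills it with zeros. In Case 2 it guesses the integers above independently, giving the value $a$ probability proportional to $1/(1+a^2)$. In Case 2 we have $(8e^{4M}E)^{-H}\ge e^{-E/8}$. So in either case the decoder starts correctly with probability at least $e^{-E/8}/(2\ell)$.

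It then fills in the rest of $B$, moving outward from the window. For a place $n$ to the right of the window let $x_n=z^nQ(z^{-2})$, and for a place to the left let $x_n=z^nQ(z^2)$. Write $x_n=z^n+h_n$. By Definition 3, $h_n$ is supported on places of $B$ that have already been filled. As $g\mid x_n$, we have $\ip v{x_n}=0$, and hence
\begin{equation}\label{eq:pred}
u[n]=-\ip k{h_n}+\lambda_n(\beta,w),\qquad\text{where}\quad\lambda_n(\beta,w)=\ip w{x_n}-\ip\beta{h_n}.
\end{equation}
Give the pairs $(\beta,w)$ the Euclidean norm $\sqrt E$. By Lemma 2 and \eqref{eq:dual}, the linear functional $\lambda_n$ has squared norm at most $2000c_0/\log M$. Since $\log\ell$ is a constant multiple of $\log M$, we can choose $c_0$ so that this is at most
\[
\delta=10^{-6}/\log\ell.
\]
The decoder draws one standard Gaussian vector $\xi$ in this Euclidean space, and independent uniform signs $s_n$. At place $n$ it writes the integer nearest to
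\[
-\ip k{h_n}+\lambda_n(2\xi)+s_n/50,
\]
evaluating the first term from the entries it has already written.

By the Gaussian tail bound, $\max_n|\lambda_n(2\xi)|\le1/100$ with probability at least $1/2$. Translating a symmetric set by a vector $a$ multiplies its Gaussian measure by at least $e^{-\|a\|^2/2}$; this is the device used to prove the dual Sudakov inequality \cite{LT}. Therefore, with probability at least $e^{-E/8}/2$,
\[
|\lambda_n(2\xi)-\lambda_n(\beta,w)|\le1/100\quad\text{for all }n.
\]
On this event, \eqref{eq:pred} shows that a decoder which has been correct so far is also correct at $n$, provided that $|\beta[n]|<0.47$ or that $s_n$ is opposite in sign to $\beta[n]$. So it outputs $k$ with probability
\[
p(k)\ge2^{-b}e^{-E/4}/(4\ell).
\]
By \eqref{eq:J}, $J(k)\le4\ell e^{-E/4}p(k)$.

It remains to see that $E$ is large. In Case 1, consider the first place $n$, in the order of filling, with $k[n]\ne0$. There $\ip k{h_n}=0$, so \eqref{eq:pred} gives $1/2\le|u[n]|\le\sqrt{\delta E}$. Thus $E\ge1/(4\delta)$, and this also holds in Case 2. Distinct classes have distinct representatives, so $\sum'p(k)\le1$. Hence $\sum'J(k)\le4\ell e^{-1/(16\delta)}\le1/4$. $\square$

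\subsection{The Requirement that the Blocks Fit Together}

\textbf{Theorem 2.} Let $n\ge3\ell$. Let $\tau=(1-z)^6\tau'$ be a real polynomial of degree less than $n$, with $\|\tau'\|_\infty\le1/\ell$. Suppose that $\tau\equiv\Omega\pmod g$ for an integer Laurent polynomial $\Omega$ with $\Omega\equiv\one_{[0,n)}\pmod2$. Then some Littlewood polynomial $P$ of length $n$ satisfies
\[
\max_{|t|\le\theta}|\hat P(t)-\hat\tau(t)|\le3n^2\eps^{2/3}.
\]

\textit{Proof:} Choose $0=a_0<a_1<\dots<a_{j_0}=n$ with gaps between $2\ell$ and $5\ell$, and with $128\mid a_j$ for $j<j_0$. Put $\omega=128M^2$. Let $\Pi_0=\emptyset$ and $\Pi_{j_0}=[0,n)$. For $0<j<j_0$, let $\Pi_j$ consist of $[0,a_j)$ together with the odd integers in the \textit{overlap} $[a_j,a_j+\omega)$. The sets $B_j=\Pi_j\setminus\Pi_{j-1}$ are blocks, and they partition $[0,n)$.

The restriction $\tau|_{B_j}$ need not have a residue to which Lemma 4 applies. We correct it by passing a small sequence across each overlap.

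\textit{The correction.} Fix $0<j<j_0$ and let $n_j=a_j+\omega/2$. The difference $\tau|_{\Pi_j}-(1-z)^6(\tau'|_{[0,a_j)})$ is supported in the overlap and has coefficients at most $128/\ell$ in modulus. Expanding it at $z=1$, we find
\[
\tau|_{\Pi_j}\equiv z^{n_j}b_j\pmod{(1-z)^6},\qquad\deg b_j<6,\qquad\|b_j\|_1=O(\omega^6/\ell)\le1/M.
\]
Shifts of the PTM polynomial $\prod_{a=1}^6(1-z^{2^a})$ tile $\Pi_j$. Their sum $\Omega_j'$ is divisible by $(1-z)^6$ and has coefficients $\pm1$ on $\Pi_j$. So we can write
\[
\Omega_j'-\tau|_{\Pi_j}+z^{n_j}b_j=z^{n_j}(1-z)^6Y_j
\]
with $Y_j$ a real Laurent polynomial. Reduce $Y_j$ modulo $g$, and then subtract even integers from its coefficients. This gives a polynomial $Y_j'$ of degree less than $\deg g$ with coefficients in $[-1,1]$. Put $\rho_j=z^{n_j}((1-z)^6Y_j'-b_j)$. Then $\|\rho_j\|_1=O(M^2)$, and
\begin{equation}\label{eq:prefix}
\tau|_{\Pi_j}+\rho_j\equiv\Omega_j\pmod g
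\end{equation}
for an integer Laurent polynomial $\Omega_j\equiv\one_{\Pi_j}\pmod2$. For $j=0$ and $j=j_0$, relation \eqref{eq:prefix} holds with $\rho_j=0$, by the hypothesis on $\tau$.

\textit{Moving the correction into either block.} Let $T=\lceil\sqrt M\rceil$. Let $\rho_j^{\rm o}$ and $\rho_j^{\rm e}$ be twice the odd part and twice the even part of $\rho_jK_T$. Both are supported in the overlap, the first in $B_j$ and the second in $B_{j+1}$. By \eqref{eq:K}, $|t|^6K_T(t)\le(2\pi/T)^6$. So both have $\ell_2$ norm $O(1/M)$, and hence $\ell_1$ norm $O(1)$.

For $|t|\le\theta$, \eqref{eq:K} also gives $1-K_T(t)\le\eps^2$ and $K_T(t+\pi)\le\eps^2$. Hence both differ from $\rho_j$ by $O(M^2\eps^2)$ on the band. Now set
\[
\rho_j^-=\rho_j-(\rho_j-\rho_j^{\rm o})S(z^{-\omega}),\qquad\rho_j^+=\rho_j-(\rho_j-\rho_j^{\rm e})S(z^{\omega}).
\]
Both are congruent to $\rho_j$ modulo $g$, and $|\rho_j^--\rho_j^+|_\theta\le\eps$. The identity
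\[
\rho_j^-=\rho_j^{\rm o}+(\rho_j-\rho_j^{\rm o})(1-S(z^{-\omega}))
\]
shows that $\rho_j^-$ is supported in $B_j$, because the last term lies to the left of the overlap and within $2\omega M^{11}$ of it. With Lemma 2, it also gives $\|\rho_j^-\|_2=O(1/M)$. Likewise $\rho_j^+$ is supported in $B_{j+1}$ and $\|\rho_j^+\|_2=O(1/M)$. Put $\rho_0^\pm=\rho_{j_0}^\pm=0$.

\textit{Assembly.} The sequence $\tau_j=\tau|_{B_j}+\rho_j^--\rho_{j-1}^+$ is supported in $B_j$ and has $\|\tau_j\|_2\le1$. By \eqref{eq:prefix} it is congruent modulo $g$ to $\Omega_j-\Omega_{j-1}$, which is $\one_{B_j}$ modulo $2$. Lemma 4 supplies signs $P_j$ on $B_j$. Their sum $P$ is a Littlewood polynomial of length $n$, and
\[
|P-\tau|_\theta\le\sum_j|P_j-\tau_j|_\theta+\sum_j|\rho_j^--\rho_j^+|_\theta\le n\eps.
\]
Let $s\le2n$ be the maximum of $|\hat P-\hat\tau|$ on the band. The derivative of $\hat P-\hat\tau$ is at most $2n^2$ in modulus. So $|\hat P-\hat\tau|\ge s/2$ on a subinterval of length $s/(4n^2)$, and therefore $s^3\le16n^4\eps^2$. $\square$

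\subsection{The Requirement that the Target Be Small on the Band}

It remains to find a target $\tau$ for Theorem 2 that is tiny on the band. We start from a product with small maximum modulus. The triangular weights below go back to Atkinson \cite{Atkinson}, and random rounding of such weights was used by Kolountzakis \cite{Kol}.

\textbf{Lemma 5.} As $r\to\infty$, there are integers $w_a\ge0$ such that $W=\prod_{a=1}^{r-1}(1-z^a)^{w_a}$ satisfies
\[
m:=\sum_aw_a=(1+o(1))\frac{r^2}{\log r},\qquad\max_t|\hat W(t)|\le e^{(1+o(1))r}.
\]

\textit{Proof:} Hadamard's inequality for the Vandermonde determinant of $1,z,\dots,z^{r-1}$ gives $\prod_a|1-z^a|^{r-a}\le r^{r/2}$ on the unit circle. The maximum principle extends this to the disc. With $\lambda_a=2(r-a)/\log r$ we thus have $\sum_a\lambda_a\log|1-z^a|\le r$ for $|z|\le1$. Round each $\lambda_a$ independently to an adjacent integer $w_a$ with mean $\lambda_a$. Any such rounding gives the stated value of $m$.

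On the circle $|z|=\varrho:=\exp(-r^{-4})$, consider $\sum_a(w_a-\lambda_a)\log|1-z^a|$. Its terms are bounded by $5\log r$, and its angular derivative is bounded by $2r^6$. Hoeffding's inequality at $r^7$ equally spaced points shows that for some rounding the sum is $O(r^{2/3})$ on this whole circle. Finally, $|1-z^a|\le\varrho^{-a/2}|1-(\varrho z)^a|$ for $|z|=1$. So passing to the unit circle costs a bounded factor. $\square$

We can now prove the main result.

\textbf{Theorem 3.} There are absolute constants $c_1,c_2,c_3,C>0$ with the following properties.
\begin{enumerate}
\item As $N\to\infty$, $R(N,\theta)=(1+o(1))\Lambda(N)$ uniformly for $1/N\le\theta\le c_1/(\log N)^3$. One polynomial, of length $(1-o(1))N$, attains this for all these bands.
\item If $c_1/(\log N)^3\le\theta\le c_3$, then $\dfrac{c_2}{\theta\log(1/\theta)}\le R(N,\theta)\le\dfrac C\theta$.
\end{enumerate}

\textit{Proof:} The upper bounds are Theorem 1. For the lower bound in 1), fix $\gamma\in(0,1)$ and take
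\[
M=\lceil2\Lambda(N)\rceil,\qquad r=\lfloor(1-\gamma)\log N\rfloor.
\]
Since $M\log M\sim6(\log N)^3$, we have $\theta_M\ge c_1/(\log N)^3$ with $c_1=c_0/7$. Let $W$ and $m$ be as in Lemma 5. Then $r\le M$, $6\le m\le M$, and
\[
m\log N=(1+o(1))(1-\gamma)^2\Lambda(N).
\]

\textit{Parity.} Let $q=\mathrm{lcm}(1,\dots,r)$ and let $2^s$ be the least power of two above $m$. By the prime number theorem, $2^sq=N^{1-\gamma+o(1)}$. Let $n=(1-o(1))N$ be the largest multiple of $2^sq$ not exceeding $N$. The polynomial $(1-z)W$ divides $(1-z^q)^{2^s}$, which modulo $2$ divides $1-z^n$. Hence $\one_{[0,n)}\equiv WU_0\pmod2$ for some $U_0\in\Z[z]$.

Put $n_0=\lfloor n/2\rfloor$. Reduce $z^{-n_0}U_0$ modulo $g$ and modulo $2$, obtaining a polynomial $U$ of degree less than $\deg g$ with coefficients $0$ and $1$. Then $z^{n_0}WU\equiv\Omega\pmod g$ for an integer Laurent polynomial $\Omega\equiv\one_{[0,n)}\pmod2$.

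\textit{Spreading.} Let $T=\lfloor n/(12M^3)\rfloor=N^{1-o(1)}$ and
\[
\hat K(t)=1-\prod_\zeta\big(1-K_T(t-t_\zeta)\big),
\]
where $\zeta$ runs over the distinct roots of $g$. This defines a real Laurent polynomial $K$ supported in $[-n/4,n/4]$. By \eqref{eq:K}, each factor vanishes to order at least $2M$ at its root, so $K\equiv1\pmod g$. Moreover $0\le\hat K(t)\le\sum_\zeta K_T(t-t_\zeta)$, which gives $\|K\|_\infty\le2M^2/T$.

Take $\tau=z^{n_0}WUK$. It is supported in $[0,n)$ and congruent to $\Omega$ modulo $g$. Since $\deg W\le M^2$, the quotient $\tau'=\tau/(1-z)^6$ satisfies
\[
\|\tau'\|_\infty\le M^{O(1)}\max_t|\hat W(t)|/T=N^{-\gamma+o(1)}\le1/\ell.
\]
So Theorem 2 applies to $\tau$.

\textit{Size on the band.} Let $|t|\le\theta_M$. Then $|\hat W(t)|\le(r|t|)^m\le1$. By \eqref{eq:K}, $(r|t|)^mK_T(t)\le(2\pi r/T)^m$. Every root $\zeta\ne1$ of $g$ is at angular distance at least $1/M$ from the band, so $K_T(t-t_\zeta)\le(2\pi M/T)^m$. Therefore
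\[
|\hat\tau(t)|\le M^4(2\pi M/T)^m=\exp\big(-(1+o(1))(1-\gamma)^2\Lambda(N)\big).
\]
The error in Theorem 2 is at most $3N^2e^{-4\Lambda(N)/3}$, which is smaller. Letting $\gamma$ tend to $0$ slowly proves 1).

For 2), let $N'=\lfloor\exp((c_1/\theta)^{1/3})\rfloor$. Then $N'\le N$ and $\theta\le c_1/(\log N')^3$. If $c_3$ is small enough, the construction for $N'$ gives
\[
R(N,\theta)\ge R(N',\theta)\ge\tfrac12\Lambda(N')\ge\frac{c_2}{\theta\log(1/\theta)}.\qquad\square
\]

\textit{Remark 2:} By Lemma 1, Theorem 3 gives the best peak sidelobe of all binary and quaternary trains, for every fixed code length at which such a Golay pair exists. At this precision, nothing is gained by using more than two codes.

\section{Doppler Resilient Golay Trains for Fully Polarimetric Radar Systems}

A fully polarimetric radar sends one code on each of two polarizations in every pulse interval. Following \cite{PCMH}, we collect the $z$-transforms of the codes in a matrix $\mathbf X(z)$ with two rows. Its ambiguity function is
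\[
\mathbf G(z,t)=\mathbf X(z)\,\mathrm{diag}(1,e^{it},e^{2it},\dots)\,\widetilde{\mathbf X}(z),
\]
where the tilde denotes conjugation, time reversal, and transposition. Ideally $\mathbf G$ is a multiple of the identity that does not depend on $z$. We use the two Alamouti matrices of \cite{PCMH}, built from a Golay pair with transforms $X$ and $Y$:
\[
\mathbf X_{+}=\begin{pmatrix}X&-\widetilde Y\\Y&\widetilde X\end{pmatrix},\qquad\mathbf X_{-}=\begin{pmatrix}-\widetilde Y&-X\\\widetilde X&-Y\end{pmatrix}.
\]

\textbf{Theorem 4.} These matrices can be arranged in a train of at most $N$ pulses so that, for $|t|\le\theta$, all range sidelobes and all cross-polarization terms are at most $2L\,\sigma(\lfloor N/2\rfloor,2\theta)$. No binary or quaternary waveform matrix with at most $N$ columns brings them all below $\sigma(N,\theta)/\sqrt2$. Hence, for fixed $L$, both laws of Theorem 3 hold for polarimetric radar, after a change in the constants $c_1,c_2,c_3,C$.

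\textit{Proof:} Given a Littlewood polynomial $P$ of length $n\le N/2$, send $\mathbf X_\pm$ in intervals $2k$ and $2k+1$ according to the sign of $P[k]$. Put $\Delta=X\widetilde X-L=L-Y\widetilde Y$. Multiplying out gives
\[
\mathbf G(z,t)=L\sum_{k=0}^{2n-1}e^{ikt}\,\mathbf I+(1-e^{it})\hat P(2t)\begin{pmatrix}\Delta&X\widetilde Y\\\widetilde XY&-\Delta\end{pmatrix}.
\]
The entries of the last matrix have coefficients at most $L$ in modulus, which proves the first claim. The second is Lemma 1 applied to the first row of $\mathbf X$. $\square$

\textit{Remark 3:} The first row of this train consists of consecutive Golay pairs. So the single channel laws also hold when, as in \cite{PCMH}, pulses $2k$ and $2k+1$ are required to be complementary.

\section{Examples}

The constants in our proofs are far too large for simulation, so the comparisons below are analytic.

\subsection{Comparison with the PTM Train}

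The PTM train of length $2^k\le N$ has $P=\prod_{j<k}(1-z^{2^j})$, so $|\hat P(1/N)|\ge(2N)^{-k}$. Its suppression exponent is therefore $O(\log^2N)$ on every band with $\theta\ge1/N$. The trains of Theorem 3 have an exponent larger by a factor of order at least $\log N/\log\log N$. They keep this exponent on a band wider than $1/N$ by a factor of order $N/(\log N)^3$.

\subsection{Meeting a Prescribed Sidelobe Level}

Suppose that sidelobes below $e^{-R_0}$ are required on a band with $\theta\ge1/N$, with $L$ fixed and $R_0\to\infty$. By Theorems 1 and 3, the least sufficient number of pulses is
\[
N=\exp\Big((1+o(1))\big(\tfrac13R_0\log R_0\big)^{1/3}\Big).
\]
A PTM train needs at least $\exp(c\sqrt{R_0})$ pulses. The optimal number of pulses already protects a band with $\theta$ of order $1/(R_0\log R_0)$. No number of pulses protects a band with $\theta$ beyond $O(1/R_0)$.

\section{Conclusions}

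We have found the range sidelobe floor of binary and quaternary pulse trains under matched filtering, for single channel and for polarimetric radar. On bands from $1/N$ to $c_1/(\log N)^3$ the floor is set by arithmetic and does not depend on the band, and we have determined its exponent asymptotically. On wider bands it is set by the bandwidth, and we have determined its exponent up to a factor $\log(1/\theta)$. That factor comes from the union bound over the places of a block in Lemma 4, and we do not know whether it can be removed. It also remains open to construct trains of this quality efficiently.

\end{document}
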